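\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\mpoly}{\mathcal{M}}
\newcommand{\di}{\mathscr{D}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cws}{\stackrel{*}{\to}}
\newcommand{\cic}{\stackrel{\mathrm{cap}}{\longrightarrow}}

\begin{document}

\title[Critical Points in Rational Approximation]{Critical Points in Meromorphic and Rational Approximation of Functions with Polar Singular Set}
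\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be holomorphic on and outside a rectifiable Jordan curve, with a multi-valued continuation inside the curve off a compact polar set. The numbers of branches and of branch points may be infinite. We prove that, for each $1\leq p\leq\infty$, all irreducible critical points of $L^p$-meromorphic approximation to $f$ converge at the best possible geometric rate, and that their poles equidistribute on an extremal cut. This remains true when a pole of order proportional to the degree is prescribed, which gives the exact rate of best rational approximation along non-diagonal rays of the Walsh table. For critical points of $L^2$-rational approximation the same conclusion holds on every analytic curve, but it fails on some $C^\infty$ curves, even for local minima and algebraic $f$. We show that, for critical points whose errors tend to zero, it is restored once the degree is replaced by the number of poles that stay away from the curve.
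\end{abstract}

\subjclass[2020]{41A20, 30E10, 31A15}
\keywords{rational approximation, meromorphic approximation, critical points, extremal domains, weak asymptotics}

\maketitle

\section*{List of Symbols}

\noindent
\begin{tabular}{p{2.3cm} l}
{\bf Sets}: & \\
$T,G,O$ & rectifiable Jordan curve, its interior and its exterior\\
$\T,\D$ & unit circle and unit disk\\
$E_f$, $b$ & singular set of $f$, location of the prescribed pole\\
$\RS$ & Riemann surface of $f$ over $G\setminus E_f$\\
{\bf Spaces}: & \\
$\poly_n$ & polynomials of degree at most $n$\\
$\mpoly_n$ & monic polynomials of degree $n$ with all zeros in $G$\\
$E^p$, $H^p$ & Smirnov class of $G$, Hardy class of $\D$\\
$\|\cdot\|_p$, $\|\cdot\|_K$ & norm of $L^p(T,|dz|)$, supremum norm on $K$\\
{\bf Measures}: & \\
$\nu(q)$, $|\sigma|$ & sum of unit masses at the zeros of $q$, total mass of $\sigma$\\
{\bf Potentials}: & \\
$g$, $g_b$ & Green function of $G$, $g_b=g(\cdot,b)$\\
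$V^\sigma$, $I[\sigma]$ & Green potential and Green energy of $\sigma$ in $G$\\
$\di_\Omega(u,v)$ & $\frac1{2\pi}\iint_\Omega\nabla u\cdot\nabla v$, with $\di_\Omega(u)=\di_\Omega(u,u)$
\end{tabular}

\section{Introduction}

The speed of best rational approximation to a multi-valued analytic function is governed by a cut of minimal condenser capacity. This is the $\rho^2$-theorem of Stahl \cite{St85,St86} and Gonchar and Rakhmanov \cite{GR}. Its natural setting is the class of functions whose singularities form a polar set. Best approximants, however, solve a non-convex problem, and a descent algorithm can only be expected to find a local minimum or some other critical point. One therefore wants to know whether all critical points behave as the best approximants do.

Baratchart, Stahl, and Yattselev \cite[Thm.~7]{BSY12} proved that they do in the $L^2$-norm on the unit circle, for functions with finitely many non-polar singularities, all of them branch points. Their proof uses a property peculiar to that norm and that curve: critical points interpolate the function at the reflections of their poles. On other curves they treated the best rational error and best $L^2$-meromorphic approximants \cite[Thms.~5 and~6]{BSY12}. Later they described all sequences of approximants that are \emph{assumed} to converge at the optimal rate \cite{BSY24}, allowing a polar singular set but only finitely many branches and branch points. Critical points of $L^p$-meromorphic approximation, $p\geq2$, were introduced by Baratchart and Seyfert \cite{BS}, and their asymptotics were obtained in \cite{BY} for rational perturbations of Cauchy transforms of complex measures on the real line. For a recent discussion of $L^2$-rational approximation on domains where the interpolation property is lost, see \cite[Sec.~4]{Tr}.

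In this paper we extend the theorem on critical points to every exponent $p\in[1,\infty]$, every rectifiable curve, and every multi-valued function with compact polar singular set, in the meromorphic setting. We also allow a prescribed pole of high order. For rational critical points the answer depends on the curve. In $L^2$ the theorem holds on analytic curves and is false on $C^\infty$ curves. We show that, once the errors tend to zero, poles drifting to the curve are the only obstruction.

We use neither interpolation nor orthogonal polynomials. A critical point is a best approximant from a linear space in which each of its poles is doubled. This forces a certain subharmonic function, formed from the errors on all the sheets of $f$, to attain an interior maximum. Hence that function is constant, and the extremal cut can be read off from this identity. In particular, the existence of the cut is a conclusion rather than an input. This is of some interest because Komlov \cite{Ko} has found an error in the existence proof of \cite{St85}, and has given a different proof for logarithmic capacity and polar singular sets.

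Several ingredients are borrowed. The subharmonicity just mentioned rests on a lemma of Eremenko and Sodin from value distribution theory \cite{ES,EFS}, which we prove by the blow-up method of Tolsa and Volberg \cite{TV}. Comparison of the errors on different sheets is central to \cite{BSY24}. Our form of the symmetry property resembles the differential inequalities of Conti, Terracini, and Verzini \cite{CTV}, and our use of Dirichlet integrals adapts the uniqueness argument of \cite{BSY12}.

Sections~\ref{sec:mer} and~\ref{sec:rat} contain the results on meromorphic and rational approximants, the main ones being Theorems~\ref{thm:main}, \ref{thm:analytic}, and~\ref{thm:counter}. Section~\ref{sec:sym} introduces symmetric potentials and states the three propositions on which the positive results rest. All proofs are in Section~\ref{sec:proofs}, and the tools from potential theory are collected in Section~\ref{sec:pt}.

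\section{Meromorphic Approximation in $L^p$}
\label{sec:mer}

Let $T$ be a rectifiable Jordan curve with interior $G$ and exterior $O\ni\infty$. We write $f\in\St(G)$ if
\begin{itemize}
\item[(i)] $f$ is holomorphic in a neighborhood of $\overline O$ and $f(\infty)=0$;
\item[(ii)] for some compact polar set $E_f\subset G$, the function $f$ continues meromorphically along every path in $G\setminus E_f$ that starts near $T$;
\item[(iii)] this continuation is not single-valued.
\end{itemize}
The class $\mathcal A(G)$ of \cite{BSY12} consists of functions in $\St(G)$ with finite $E_f$. We fix a point $b\in G$ and, enlarging $E_f$ if necessary, assume that $b\in E_f$.

For integers $n,\ell\geq0$ put $w_\ell(z):=(z-b)^\ell$ and
\[
E^p_{n,\ell}:=\Big\{\frac P{qw_\ell}:P\in E^p,\ q\in\mpoly_n\Big\},\qquad
\rat_{n,\ell}:=\Big\{\frac P{qw_\ell}:P\in\poly_{n+\ell-1},\ q\in\mpoly_n\Big\}.
\]
The zeros of $q$ are the free poles. The case considered in \cite{BSY12,BSY24} is $\ell=0$.

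\begin{df}
\label{df:crit}
A function $h=P/(qw_\ell)$ is an irreducible critical point of $L^p$-approximation to $f$ from $E^p_{n,\ell}$ (respectively, from $\rat_{n,\ell}$) if $P$ and $q$ have no common zeros and all one-sided directional derivatives of
\[
(P,q)\mapsto\|f-P/(qw_\ell)\|_p
\]
on $E^p\times\mpoly_n$ (respectively, on $\poly_{n+\ell-1}\times\mpoly_n$) are non-negative at $(P,q)$.
\end{df}

For $1<p<\infty$ the last condition says that the differential vanishes. For every $p$ it holds at each local minimum.

A compact set $K\subset G$ is \emph{admissible} if $\overline\C\setminus K$ is connected and $f$ extends there as a single-valued meromorphic function. Admissible sets are non-polar (see Section~\ref{sec:sym}). For $\vartheta\geq0$ put
\begin{equation}
\label{eq:energy}
I_\vartheta[K]:=\min_\omega\Big(I[\omega]+\vartheta\int g_b\,d\omega\Big),
\end{equation}
where $\omega$ runs over the probability measures on $K$. The minimizer, called the equilibrium measure, is unique. Among probability measures of finite energy on $K$ it is characterized by the existence of a constant $c>0$ such that
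\begin{equation}
\label{eq:frostman}
2V^\omega+\vartheta g_b\geq c\quad\text{q.e. on }K,\qquad 2V^\omega+\vartheta g_b=c\quad\omega\text{-a.e.},
\end{equation}
see \cite[Sec.~II.5]{ST}. Here q.e. means outside a polar set.

\begin{thm}
\label{thm:ext}
Let $f\in\St(G)$ and $\vartheta\geq0$. Then $I_\vartheta$ attains its maximum over the admissible sets. All maximizers have the same equilibrium measure $\omega_\vartheta$ and the same constant $c_\vartheta$ in \eqref{eq:frostman}. One of the maximizers is
\[
\K_\vartheta:=\{U_\vartheta\geq0\}\cup E_f,\qquad\text{where}\quad U_\vartheta:=2V^{\omega_\vartheta}+\vartheta g_b-c_\vartheta .
\]
\end{thm}

Since $I_0[K]$ is the reciprocal of the condenser capacity $\cp(K,T)$, the set $\K_0$ has minimal condenser capacity, $\omega_0$ is its Green equilibrium distribution, and $c_0=2/\cp(\K_0,T)$.

In what follows $n$ tends to infinity through any infinite set of integers. The symbol $\cws$ denotes weak$^*$ convergence on $\overline G$, and $\cic$ denotes convergence in logarithmic capacity on compact subsets.

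\begin{thm}
\label{thm:main}
Let $T$ be a rectifiable Jordan curve, $f\in\St(G)$, $1\leq p\leq\infty$, and $\ell_n/n\to\vartheta\in[0,\infty)$. Let $h_n=P_n/(q_nw_{\ell_n})$ be irreducible critical points of $L^p$-approximation to $f$ from $E^p_{n,\ell_n}$. Then
\begin{equation}
\label{eq:main}
\|f-h_n\|_p^{1/n}\to e^{-c_\vartheta},\qquad \frac{\nu(q_n)}n\cws\omega_\vartheta,\qquad
|f-h_n|^{1/n}\cic e^{U_\vartheta}\ \text{ in }G\setminus\K_\vartheta .
\end{equation}
\end{thm}

The rate in \eqref{eq:main} is the best possible one, as the next statement shows.

\begin{cor}
\label{cor:best}
Let $T,f,p,\ell_n$ be as above, and let $\mathcal X_n$ be either $E^p_{n,\ell_n}$ or $\rat_{n,\ell_n}$. Then
\[
\lim_{n\to\infty}\ \inf_{h\in\mathcal X_n}\|f-h\|_p^{1/n}=e^{-c_\vartheta}.
\]
Every sequence of best approximants $h_n\in\mathcal X_n$, written with $P_n$ and $q_n$ having no common zeros, satisfies \eqref{eq:main}.
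\end{cor}

For $\vartheta=0$ this rate is the known one \cite{GR,BSY12}. In the variable $1/(z-b)$, the set $\overline O$ becomes a bounded closed Jordan region, and $\rat_{n,\ell}+\C$ becomes the class of rational functions of type $(n+\ell,n)$ without poles there. The additive constant changes the best uniform error by a factor of at most $2$. Thus Corollary~\ref{cor:best} extends the $\rho^2$-theorem to types $(m,n)$ with $m/n\to1+\vartheta$, $m\geq n$.

\section{Rational Approximation in $L^p$}
\label{sec:rat}

On a general curve, a critical point from $\rat_{n,\ell}$ need not be critical in the larger class $E^p_{n,\ell}$. The rational problem therefore needs separate treatment.

\begin{thm}
\label{thm:analytic}
Let $T$ be an analytic Jordan curve, $f\in\St(G)$, and $\ell_n/n\to\vartheta\in[0,\infty)$. Then every sequence of irreducible critical points of $L^2$-approximation to $f$ from $\rat_{n,\ell_n}$ satisfies \eqref{eq:main} with $p=2$.
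\end{thm}

Analyticity cannot be weakened to smoothness.

\begin{thm}
\label{thm:counter}
There exist a $C^\infty$ Jordan curve $T$ and an algebraic function $f\in\St(G)$ with two branch points that have the following property. For every $n\geq1$ there is an irreducible local minimum $r_n$ of $L^2$-approximation to $f$ from $\rat_{n,0}$ such that $\|r_n\|_2<1/n$ and all poles of $r_n$ lie within $1/n$ of a fixed point of $T$. In particular, $\|f-r_n\|_2\to\|f\|_2>0$.
\end{thm}

For more general curves and norms, \eqref{eq:main} survives if one counts only the poles that do not approach $T$. Recall that $T$ is \emph{Ahlfors regular} if its length inside any disk is at most a constant times the radius.

\begin{thm}
\label{thm:effective}
Let $f\in\St(G)$, and let $r_n=P_n/q_n$ be irreducible critical points of $L^p$-approximation to $f$ from $\rat_{n,0}$. Assume that one of the following holds:
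\begin{itemize}
\item[(a)] $T$ is Ahlfors regular, $1\leq p<\infty$, and $\|f-r_n\|_p\to0$;
\item[(b)] $T$ is rectifiable, $1\leq p\leq\infty$, and $n^k\|f-r_n\|_p\to0$ for every $k$.
\end{itemize}
Let $N_n$ be the number of poles of $r_n$ in a fixed neighborhood of $\K_0$ that is relatively compact in $G$. Then $N_n\to\infty$, the measures $\nu(q_n)/N_n$ tend to $\omega_0$ vaguely\footnote{That is, against continuous functions with compact support in $G$.} in $G$, and
\[
\|f-r_n\|_p^{1/N_n}\to e^{-c_0},\qquad |f-r_n|^{1/N_n}\cic e^{U_0}\ \text{ in }G\setminus\K_0 .
\]
\end{thm}

We do not know whether Theorem~\ref{thm:analytic} holds for $p\neq2$.

\section{Symmetric Potentials}
\label{sec:sym}

Let $\varphi:G\to\D$ be a conformal map with $\varphi(b)=0$, and put $T_\rho:=\{|\varphi|=\rho\}$. Fix $\rho_0<1$ such that $E_f$ lies inside $T_{\rho_0}$ and $f$ is holomorphic on and outside $T_{\rho_0}$. Put $A:=\{\rho_0<|\varphi|<1\}$.

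The germs obtained by continuing $f$ in $G\setminus E_f$ form a connected unramified covering $\pi:\RS\to G\setminus E_f$. It has at least two and at most countably many sheets. Over $A$, the original function $f$ defines the \emph{principal sheet}. A closed polar set does not disconnect $\RS$, so $\pi$ has no section over the complement of such a set. This is why admissible sets are non-polar.

\begin{df}
\label{df:sym}
Let $\theta\geq0$, $c>0$, and let $\sigma\geq0$ be a measure whose Green potential is bounded and tends to $0$ at $T$. The potential $U=2V^\sigma+\theta g_b-c$ is symmetric if there is a subharmonic function $\psi$ on $\RS$ such that
\begin{itemize}
\item[(i)] over a point where $U\geq0$, $\psi=U$ on every sheet;
\item[(ii)] over a point where $U<0$, $\psi=U$ on one sheet and $\psi=-U$ on all the others;
\item[(iii)] $\psi=U$ on the principal sheet near $T$.
\end{itemize}
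\end{df}

The usual $S$-property says that $-U$ continues $U$ harmonically across the cut. Definition~\ref{df:sym} expresses this without assuming anything about the structure of the cut.

\begin{prop}
\label{prop:structure}
Let $U$ be symmetric. Then $D_U:=\{U<0\}\setminus E_f$ is a domain in which $U$ is harmonic, and $K_U:=G\setminus D_U$ is admissible. The continuation of $f$ to $D_U$ corresponds to the subset $\{\psi<0\}$ of $\RS$. Moreover, $U=0$ holds $\sigma$-a.e., and $|\sigma|+\theta>0$.
\end{prop}

\begin{prop}
\label{prop:compare}
Let $U=2V^\sigma+\theta g_b-c$ be symmetric. Let $K'\supset E_f$ be admissible, $\sigma'\geq0$ a measure of finite energy on $K'$, and $c'>0$. Suppose that $U':=2V^{\sigma'}+\theta g_b-c'$ is non-negative q.e. on $K'$ and vanishes $\sigma'$-a.e. If $|\sigma|=|\sigma'|$ or $c=c'$, then
\[
\int U\,d\sigma'\leq\int U'\,d\sigma,
\]
with equality only if $\sigma=\sigma'$.
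\end{prop}

For $y\in\mpoly_d$, let $B_y$ be the product of the factors $(\varphi-\varphi(\xi))/(1-\overline{\varphi(\xi)}\varphi)$ over the zeros $\xi$ of $y$. Thus $|B_y|=\exp(-V^{\nu(y)})$ and $B_{w_\ell}=\varphi^\ell$. The next proposition is the central step of the paper. It makes no assumption on the degrees.

\begin{prop}
\label{prop:rigid}
Let $q_k$ be monic polynomials with zeros in $G$, let $\ell_k\geq0$, and let $h_k\in E^p/(q_kw_{\ell_k})$. Put
\[
e_k:=f-h_k,\qquad m_k:=-\log\|e_k\|_p,\qquad Q_k:=B_{q_k}^2\varphi^{\ell_k}.
\]
Suppose that $m_k\to\infty$ and that, for every $\rho\in(\rho_0,1)$,
\begin{equation}
\label{eq:hyp}
\liminf_{k\to\infty}\frac1{m_k}\log\min\big\{\|fQ_k\|_{T_\rho},\|e_kQ_k\|_{T_\rho}\big\}\geq-1 .
\end{equation}
Then there is a symmetric potential $U=2V^\sigma+\theta g_b-1$ such that, along a subsequence,
\[
\frac{\ell_k}{m_k}\to\theta,\qquad \frac{\nu(q_k)}{m_k}\to\sigma\ \text{ vaguely in }G,\qquad \frac{\log|e_k|}{m_k}\cic U\ \text{ in }D_U,
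\]
and, for all $\rho$ close enough to $1$,
\begin{equation}
\label{eq:flat}
\log\big(\|e_kQ_k\|_{T_\rho}/\|e_k\|_p\big)=o(m_k).
\end{equation}
\end{prop}

\section{Proofs}
\label{sec:proofs}

Put $\Theta:=\varphi^{-1}$ and $\eta:=\log|\varphi|/\log\rho_0$. The function $\eta$ equals $1$ on $T_{\rho_0}$ and $0$ on $T$. The map
\[
h\mapsto\widetilde h:=(h\circ\Theta)(\Theta')^{1/p}
\]
is an isometry of $L^p(T)$ onto $L^p(\T)$ that takes $E^p$ onto $H^p$ \cite[Ch.~10]{Du}. Distances between functions are taken in $L^p$. Constants $C$ may depend on $f,T,b,p$ and on the radii or compact sets involved, but never on the approximants or their degrees. Note that $\|f-h\|_p>0$ for every approximant $h$, since $f$ is multi-valued.

\subsection{Approximation with fixed poles}

\begin{lem}
\label{lem:tangent}
Let $h=P/(qw_\ell)$ be an irreducible critical point. Then
\[
\|f-h\|_p=\dist\big(f,\mathcal L/(q^2w_\ell)\big),
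\]
where $\mathcal L=E^p$ in the meromorphic case and $\mathcal L=\poly_{2n+\ell-1}$ in the rational case. In particular, $\|f-h\|_p\leq\|f\|_p$.
\end{lem}

\begin{proof}
Let $S\in\mathcal L$. As $P$ and $q$ have no common zeros, Hermite interpolation gives $\dot q\in\poly_{n-1}$ such that $q$ divides $S+P\dot q$. The quotient $\dot P$ belongs to $E^p$ or to $\poly_{n+\ell-1}$, respectively. With $u:=S/(q^2w_\ell)$ we have
\[
\frac{P+t\dot P}{(q+t\dot q)w_\ell}=h+tu+O(t^2)\quad\text{in }L^p(T).
\]
Hence the convex function $t\mapsto\|f-h-tu\|_p$ has non-negative right derivative at $0$, and so $\|f-h-u\|_p\geq\|f-h\|_p$. It remains to note that $h\in\mathcal L/(q^2w_\ell)$.
\end{proof}

Parts (a) and (b) of the next lemma are estimates of Walsh type. The quadratic bound for principal parts used in (b) is due to Gonchar and Grigoryan \cite{GG}, and we recall its short proof.

\begin{lem}
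\label{lem:walsh}
Let $y\in\mpoly_d$, $h\in E^p/y$, $R:=(f-h)B_y$, and $\rho\in(\rho_0,1)$.
\begin{itemize}
\item[(a)] $\dist(f,E^p/y)\leq C\|R\|_{T_\rho}$.
\item[(b)] $\dist(f,\poly_{d-1}/y)\leq C(d+1)^2\|R\|_{T_\rho}$, even if the distance is taken in the uniform norm. If $T$ is Ahlfors regular and $p<\infty$, the $L^p$-distance is at most $C\|R\|_{T_\rho}$.
\item[(c)] If $\|f-h\|_p\leq\|f\|_p$, then $|hB_y|\leq C$ on each compact subset of $G$, and $|R|\leq C\|f-h\|_p^{1-\eta}$ on $T_\rho$.
\end{itemize}
\end{lem}

\begin{proof}
For $z$ outside $T_\rho$ put
\[
F(z):=\frac1{2\pi i}\oint_{T_\rho}\frac{R(t)\,dt}{z-t}=\frac1{2\pi i}\oint_{T_\rho}\frac{(fB_y)(t)\,dt}{z-t}.
\]
By Cauchy's formula, $fB_y-F$ extends to a bounded holomorphic function in $G$. So $f-F/B_y\in E^p/y$, which gives (a).

For $t\in T_\rho$ put $k_t(z):=1/((z-t)B_y(z))$, and let $k_t^-$ be the sum of the principal parts of $k_t$ in $G$. Then $|k_t|\leq C$ on $T$. The function
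\[
r:=f-\frac1{2\pi i}\oint_{T_\rho}R(t)k_t^-\,dt
\]
is holomorphic on $\overline O$ and vanishes at infinity. Between $T_\rho$ and $T$ it differs from $f-F/B_y$ by a function holomorphic in $G$. Hence $r\in\poly_{d-1}/y$, and it suffices to estimate $k_t^-$.

Let $L$ be the boundary of the union of the sets $\{g(\cdot,\xi)>(\log2)/(d+1)\}$, where $\xi$ runs over the $d+1$ poles of $k_t$. The maximum principle gives $|k_t|\leq C\exp\sum_\xi g(\cdot,\xi)\leq2C$ on $L$. Each of these sets is a hyperbolic disk of $G$ with hyperbolic perimeter $O(d+1)$. For $z\in\overline O$, Koebe's theorem bounds $|du|/|z-u|$ by a constant times the hyperbolic length element at $u\in G$. Therefore
\[
|k_t^-(z)|=\Big|\frac1{2\pi i}\int_L\frac{k_t(u)\,du}{z-u}\Big|\leq C(d+1)^2 .
\]
In $O$, the function $k_t^-$ is also the Cauchy integral of $k_t$ over $T$. On an Ahlfors regular curve the Cauchy projection is bounded in $L^p$ for $1<p<\infty$ \cite{Da}. Hence $\|k_t^-\|_p\leq C$ for these $p$, and then also for $p=1$. This proves (b).

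In (c) we have $hB_y\in E^p$ and $\|hB_y\|_p\leq2\|f\|_p$, which gives the first claim. So $\widetilde R$ is bounded by $C$ on $|\zeta|=\rho_0$. It belongs to the Hardy class of the annulus $\rho_0<|\zeta|<1$, and thus $\log|\widetilde R|$ is majorized by the integral of its boundary values against harmonic measure. For a point of $|\zeta|=\rho$, the part of this measure on $\T$ has mass $1-\eta$ and bounded density. Jensen's inequality now gives the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}

The set $\{\psi<0\}$ is open because $\psi$ is upper semicontinuous, and $\pi$ maps it bijectively onto $D_U$. So $D_U$ is open. On $D_U$ the superharmonic function $U$ agrees with a branch of $\psi$, hence it is harmonic. The same holds on the open set $\{U>0\}\setminus E_f$. Thus $\sigma$ charges neither set. Having bounded potential, it does not charge $E_f$ either. Hence $U=0$ holds $\sigma$-a.e.

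Since $U\to-c$ at $T$, the set $D_U$ contains a ring adjacent to $T$. A component not containing this ring would be relatively compact in $G$, with $U\geq0$ q.e. on its boundary. This contradicts the extended minimum principle. So $D_U$ is connected, and by Definition~\ref{df:sym}(iii) the section $\{\psi<0\}$ continues $f$ to $D_U$. Hence $K_U$ is admissible. If $|\sigma|+\theta=0$, then $K_U=E_f$ is polar, which is impossible. \qed

\subsection{Proof of Proposition~\ref{prop:rigid}}

We pass to subsequences without changing notation and use the facts listed in Section~\ref{ss:sub}.

\emph{Step 1: limit functions.} Put $V_k:=V^{\nu(q_k)}/m_k\geq0$. The condition on $fQ_k$ in \eqref{eq:hyp} gives
\[
2\min_{T_\rho}V_k+\frac{\ell_k}{m_k}\log\frac1\rho\leq1+o(1).
\]
So we may assume that $\ell_k/m_k\to\theta<\infty$ and that $V_k\to V$ in $L^1_{loc}(G)$, where $V\geq0$ is superharmonic. Then $\nu(q_k)/m_k$ tends vaguely to $\sigma:=-\Delta V/2\pi$. Put $s_\infty:=-V-\theta g_b$. This is the limit of $m_k^{-1}\log|B_{q_k}\varphi^{\ell_k}|$.

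The functions $R_k:=e_kB_{q_k}\varphi^{\ell_k}$ continue meromorphically to $\RS$. By Lemma~\ref{lem:walsh}(c) they are locally uniformly bounded there, after multiplication near a pole of $f$ by a fixed factor that removes this pole. Such factors do not affect the limits below. Over a disk in $G\setminus E_f$, mark the branches of functions on $\RS$ by indices $j=0,1,\ldots$. For $i\neq j$,
\begin{equation}
\label{eq:diff}
R_{k,i}-R_{k,j}=(f_i-f_j)B_{q_k}\varphi^{\ell_k},\qquad f_i\not\equiv f_j .
\end{equation}
Hence $m_k^{-1}\log|R_k|$ cannot tend to $-\infty$ locally uniformly. We may assume that it converges in $L^1_{loc}(\RS)$, and almost everywhere, to a subharmonic function $s\leq0$. Over $A$ we give the index $0$ to the principal sheet. Lemma~\ref{lem:walsh}(c) yields
\begin{equation}
\label{eq:s0}
s_0\leq\eta-1\quad\text{in }A .
\end{equation}

By \eqref{eq:diff}, the largest of the three numbers $s_i,s_j,s_\infty$ occurs at least twice. This holds almost everywhere and therefore everywhere. Consequently,
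\begin{equation}
\label{eq:max}
\max(s_i,s_j)\ \text{ is the same function for all distinct } i,j\in\{0,1,\ldots\}\cup\{\infty\}.
\end{equation}
In other words, at each point all these functions are equal, except possibly one that is smaller.

\emph{Step 2: the lower envelope.} Put $W:=\inf_{j\neq\infty}s_j-V\leq0$. This function is single-valued in $G\setminus E_f$. Let $t$ be the minimum of finitely many branches of $s$ over a disk. By \eqref{eq:max} and Lemma~\ref{lem:ES} below, the function
\[
\max(t,s_\infty)+\min(t,s_\infty)=t-V-\theta g_b
\]
is subharmonic. So is $t-V$, because $b\in E_f$. Being locally a decreasing limit of such functions, $W$ is subharmonic or identically $-\infty$. It is bounded above, so it extends across $E_f$. Since $W\leq\eta-1$ in $A$, the maximum principle gives $W\leq-1$ in $G$.

\emph{Step 3: $W$ is constant.} Take $\rho$ so close to $1$ that $2\eta+\theta g_b<1$ on $T_\rho$. The subharmonic functions $m_k^{-1}\log|e_kQ_k|$ tend to $s_0-V$ in $L^1_{loc}(A)$. By \eqref{eq:hyp} and Hartogs' lemma, there is $z\in T_\rho$ with $s_0(z)-V(z)\geq-1$. Then $V(z)\leq\eta(z)$ by \eqref{eq:s0}, and so
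\begin{equation}
\label{eq:lowest}
s_0(z)\leq\eta(z)-1<-\eta(z)-\theta g_b(z)\leq s_\infty(z).
\end{equation}
By \eqref{eq:max}, $s_0(z)$ is the smallest of the values $s_j(z)$. Thus $W(z)\geq-1$, and the maximum principle gives $W\equiv-1$. That is,
\begin{equation}
\label{eq:identity}
\min_{j\neq\infty}s_j=V-1\quad\text{in }G\setminus E_f .
\end{equation}

\emph{Step 4: symmetry.} It follows that $V\leq1$ in $G$ and $V\leq\eta$ in $A$. Hence $V=V^\sigma$, and this potential is bounded and tends to $0$ at $T$. Put
\[
U:=2V+\theta g_b-1,\qquad \psi:=2s+\theta g_b\circ\pi+1 .
\]
Then $\psi$ is subharmonic on $\RS$, and $U=\min_{j\neq\infty}s_j-s_\infty$ by \eqref{eq:identity}. We now use \eqref{eq:max}. Where $U\geq0$, all branches of $s$ equal $V-1$, so $\psi=U$ on every sheet. Where $U<0$, one branch equals $V-1$ and the others equal $s_\infty$. So $\psi=U$ on one sheet and $\psi=-U$ on the others. Finally, \eqref{eq:lowest} now holds at all points near $T$, so the distinguished sheet there is the principal one. Thus $U$ is symmetric.

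Near $T$ we have $s_0-V=-1$. Hartogs' lemma and \eqref{eq:hyp} therefore give \eqref{eq:flat}. On the section over $D_U$, both $s=V-1$ and $s_\infty$ are harmonic by Proposition~\ref{prop:structure}. So the convergence to each of them holds in capacity, and $m_k^{-1}\log|e_k|\cic s-s_\infty=U$ in $D_U$. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}

The continuation of $f$ defines a section of $\RS$ over $D':=G\setminus K'$. Through it we regard $\psi$ as a function on $D'$. Since $|\psi|=|U|$, the function $\psi$ is locally bounded, lies in $W^{1,2}_{loc}(D')$, and satisfies $|\nabla\psi|=|\nabla U|$ a.e. The difference $\chi:=\psi-U$ vanishes near $T$, and also near $b$ if $\theta>0$. Hence $\nabla\chi\in L^2(D')$.

Put $v:=\max(-U',0)$. This function is quasi-continuous, lies in $W^{1,2}_{loc}(G)$, and vanishes q.e. on $K'$. Choose $0\leq\tau\in C_c^\infty(G)$ equal to $1$ in a neighborhood of $K_U$ and of the closure of $\{\chi\neq0\}$. Then $0\leq\tau v\in W_0^{1,2}(D')$. The function $\chi+2V^\sigma=\psi-\theta g_b+c$ is subharmonic in $D'$. Testing it against $\tau v$, we obtain
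\begin{equation}
\label{eq:test}
\di_{D'}(\chi,v)\leq-2\di_G(V^\sigma,\tau v)=-2\int v\,d\sigma\leq2\int U'\,d\sigma .
\end{equation}
Next, $(c-c')(|\sigma|-|\sigma'|)=0$ by hypothesis, and $\int U\,d\sigma=\int U'\,d\sigma'=0$. Therefore
\begin{equation}
\label{eq:dir}
\di_G(U-U')=2\int(U-U')\,d(\sigma-\sigma')=-2\int U'\,d\sigma-2\int U\,d\sigma' .
\end{equation}

Let $\Omega:=\{z\in D':U'(z)<0\}$. This set is open and differs from $\{U'<0\}$ by a polar set. It is connected by the minimum principle, as in the proof of Proposition~\ref{prop:structure}. Almost everywhere on $\Omega$,
\[
|\nabla(\psi-U')|^2=|\nabla(U-U')|^2+2\nabla\chi\cdot\nabla v,
\]
while $\nabla v=0$ a.e. off $\Omega$. Thus \eqref{eq:test} and \eqref{eq:dir} give
\begin{align*}
0\leq J&:=\di_\Omega(\psi-U')+\di_{G\setminus\Omega}(U-U')\\
&=\di_G(U-U')+2\di_{D'}(\chi,v)\leq2\int U'\,d\sigma-2\int U\,d\sigma' .
\end{align*}
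This is the required inequality.

Suppose that equality holds. Then $J=0$, so $\psi-U'$ is constant on $\Omega$. Its limit at $T$ shows that the constant is $c'-c$. We claim that $\psi=U$ a.e. on $\Omega$. If $c'\leq c$, then $\psi<0$ on $\Omega$ and the claim is clear.

If $c'>c$, consider the non-empty open set $\Omega_1:=\{z\in\Omega:\psi(z)<0\}\subset D_U$. On it, $U'=U+c-c'$. Let $z\in D_U\cap\partial\Omega_1$. Since $U$ is continuous at $z$ and $U'$ is lower semicontinuous, $U'(z)<c-c'<0$. If $z$ were in $D'$, it would belong to $\Omega_1$. So $D_U\cap\partial\Omega_1$ lies in the polar set $K'\cap\{U'<0\}$ and cannot disconnect $D_U$. Hence $\Omega_1$ is $D_U$ minus a polar set. Almost every point of $\Omega$ thus lies in $\Omega_1$ or in $\{U\geq0\}$, and $\psi=U$ in both cases.

By the claim, $\di_G(U-U')=J=0$. Hence $\sigma=\sigma'$. \qed

\subsection{Proof of Theorems~\ref{thm:ext}, \ref{thm:main}, and~\ref{thm:analytic}}

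Proposition~\ref{prop:rigid} does not see poles that approach $T$ quickly. The next lemma counts them. When $T$ is analytic, we take $\rho_0$ so close to $1$ that $\Theta$ is univalent in $|\zeta|<1/\rho_0$.

\begin{lem}
\label{lem:count}
Let $h=P/(qw_\ell)$ be an irreducible critical point as in Theorem~\ref{thm:main} or Theorem~\ref{thm:analytic}. Put $e:=f-h$ and $Q:=B_q^2\varphi^\ell$. If $\rho_0<\rho<\rho'<1$, then the number of zeros of $q$ in $\{|\varphi|\geq\rho'\}$ is at most
\[
C+C\log^+\big(\|eQ\|_{T_\rho}/\|e\|_p\big).
\]
\end{lem}

\begin{proof}
We shall construct a function $S$ in the class $H^1$ of the annulus $\rho_0<|\zeta|<1$ that is real on $\T$, is divisible by $q\circ\Theta$, and satisfies
\begin{equation}
\label{eq:S}
\int_\T|S|\,|d\zeta|\geq\|e\|_p,\qquad \max_{|\zeta|=\rho}|S|\leq C\big(\|eQ\|_{T_\rho}+\|e\|_p\big).
\end{equation}
This suffices. Indeed, $S$ extends by reflection to $\rho\leq|\zeta|\leq1/\rho$. Let $g_\rho$ be the Green function of this annulus, and let $\zeta_0$ be a point where $|S|$ attains its maximum on $\T$. Then
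\[
\sum_{S(\xi)=0}g_\rho(\zeta_0,\xi)\leq\log\frac{\max_{|\zeta|=\rho}|S|}{|S(\zeta_0)|},
\]
and $g_\rho(\zeta_0,\xi)\geq1/C$ for $\rho'\leq|\xi|\leq1$.

\emph{Meromorphic case.} By Lemma~\ref{lem:tangent}, the function $\Phi:=\widetilde{eQ}$ has norm $\|e\|_p$, and this is also its distance from $H^p$. By duality \cite[Thm.~8.1]{Du}, there is $\phi\in H^{p'}$ of norm $1$, where $1/p+1/p'=1$, such that $\int_\T\zeta\Phi\phi\,|d\zeta|=\|e\|_p$. For $p=\infty$ this uses that $\Phi\in C(\T)+H^\infty$. Put $S:=\zeta\Phi\phi$. By H\"older's inequality $\int|S|\leq\int S$, so $S\geq0$ a.e. on $\T$. The other properties follow because $eQ$ is divisible by $q$ in $A$ and $|\phi|\leq C$ on $|\zeta|=\rho$.

\emph{Rational case.} Let $H_+$ and $H_-$ be the restrictions to $G$ and $O$ of
\[
\xi\mapsto\frac1{2\pi i}\int_T\frac{\overline{e(z)}\,|dz|}{z-\xi}.
\]
They are continuous up to $T$, where $(H_+-H_-)\,dz=\bar e\,|dz|$, and $\|H_+\|_2\leq C\|e\|_2$. Since $eH_-$ is holomorphic in $O$ with a double zero at infinity, $\|e\|_2^2=\int_TeH_+\,dz$. Hence $\|H_+\|_2\geq\|e\|_2$.

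By Lemma~\ref{lem:tangent}, $e$ is orthogonal to $\poly_{2n+\ell-1}/(q^2w_\ell)$. By partial fractions, this says that $Q$ divides $H_+$. So $|H_+|\leq C\|e\|_2|Q|$ on $T_\rho$.

Put $\phi_\pm:=i\zeta(H_\pm\circ\Theta)(\Theta')^{1/2}$, where $\phi_-$ is defined for $1\leq|\zeta|<1/\rho_0$. The jump relation becomes $\overline{\phi_+}=\widetilde e+\overline{\phi_-}$ on $\T$. Therefore
\[
S(\zeta):=\|e\|_2^{-1}\,\phi_+(\zeta)\Big(\widetilde e(\zeta)+\overline{\phi_-(1/\bar\zeta)}\Big)
\]
equals $|\phi_+|^2/\|e\|_2$ on $\T$. It is holomorphic and divisible by $q\circ\Theta$ in the annulus, because $q^2$ divides $H_+$ and $qe$ is holomorphic in $A$. As $|\phi_-|\leq C\|e\|_2$ on $|\zeta|=1/\rho$, we obtain \eqref{eq:S}.
\end{proof}

\begin{lem}
\label{lem:subseq}
Let $\{h_n\}$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:analytic}. Then there is a symmetric potential $U=2V^\omega+\vartheta g_b-c$ with $|\omega|=1$ such that \eqref{eq:main} holds along a subsequence, with $c,\omega,U,K_U$ in place of $c_\vartheta,\omega_\vartheta,U_\vartheta,\K_\vartheta$.
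\end{lem}

\begin{proof}
We use the notation of Proposition~\ref{prop:rigid}. Apply Lemma~\ref{lem:walsh}(a) or (b) with $y=q_n^2w_{\ell_n}$, first with $h=0$ and then with $h=h_n$. By Lemma~\ref{lem:tangent}, for each $\rho\in(\rho_0,1)$,
\begin{equation}
\label{eq:crit}
\|e_n\|_p\leq C\min\big\{\|fQ_n\|_{T_\rho},\|e_nQ_n\|_{T_\rho}\big\}.
\end{equation}

Fix $\rho'\in(\rho_0,1)$. Using \eqref{eq:crit} with some $\rho>\rho'$, we see that $q_n$ has at most $C+C\max(m_n,0)$ zeros inside $T_{\rho'}$. The same bound holds for the other zeros by Lemma~\ref{lem:count}, because $\|e_nQ_n\|_{T_\rho}\leq C$ for each $\rho$ by Lemma~\ref{lem:walsh}(c). Hence $m_n\to\infty$, and Proposition~\ref{prop:rigid} applies.

Let $2V^\sigma+\theta g_b-1$ be the resulting potential. By \eqref{eq:flat} and Lemma~\ref{lem:count}, only $o(m_n)$ zeros of $q_n$ lie outside a fixed compact subset of $G$. So $\nu(q_n)/m_n\cws\sigma$ along the subsequence. It follows that $n/m_n\to|\sigma|$ and $\theta=\vartheta|\sigma|$. Proposition~\ref{prop:structure} now gives $|\sigma|>0$. Dividing the potential by $|\sigma|$ finishes the proof.
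\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Take $p=2$ and $\ell_n=\lfloor\vartheta n\rfloor$. Approximating $f$ from $E^2_{n,\ell_n}$ is equivalent to approximating the projection of $\zeta^{\ell_n}\widetilde f$ onto $L^2(\T)\ominus H^2$ by rational functions of degree at most $n$ in that space. This projection is not rational, since $f$ is multi-valued. It is classical that a best approximant then exists and has degree exactly $n$, see \cite[Sec.~3]{BSY12}. So irreducible critical points exist for all $n$, and Lemma~\ref{lem:subseq} provides a symmetric potential $U=2V^\omega+\vartheta g_b-c$ with $|\omega|=1$.

Let $U$ be any such potential. By Proposition~\ref{prop:structure} and \eqref{eq:frostman}, $\omega$ is the equilibrium measure of the admissible set $K_U$. Let $K'$ be another admissible set, with equilibrium measure $\omega'$, constant $c'$, and $U':=2V^{\omega'}+\vartheta g_b-c'$. Adding $E_f$ to $K'$ affects neither its admissibility nor these data. From \eqref{eq:frostman} we get $2I_\vartheta[K']=c'+\vartheta\int g_b\,d\omega'$, and similarly for $K_U$. Since $\int V^\omega d\omega'=\int V^{\omega'}d\omega$, it follows that
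\[
2I_\vartheta[K_U]-2I_\vartheta[K']=\int U'\,d\omega-\int U\,d\omega' .
\]
By Proposition~\ref{prop:compare}, $K_U$ is a maximizer. Every other maximizer has $\omega'=\omega$, and hence $c'=c$.
\end{proof}

The proof has also shown that
\begin{equation}
\label{eq:unique}
U_\vartheta\ \text{ is the only symmetric potential with }|\sigma|=1\text{ and }\theta=\vartheta .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:analytic}]
By Lemma~\ref{lem:subseq} and \eqref{eq:unique}, every subsequence of $\{h_n\}$ has a further subsequence satisfying \eqref{eq:main}. Hence the whole sequence satisfies it.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:best} and Theorem~\ref{thm:effective}}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
Let $\epsilon_n:=\inf_{h\in\mathcal X_n}\|f-h\|_p$, and let $\epsilon_n^*$ be the same quantity for $\rat_{n,\ell_n}$ and the uniform norm. Apply Lemma~\ref{lem:walsh}(b) and (c) with $y=qw_{\ell_n}$ to near-best approximants $P/(qw_{\ell_n})$. For every $\delta\in(0,1)$ we get
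\[
\epsilon_n/C\leq\epsilon_n^*\leq C_\delta\,n^2\epsilon_n^{1-\delta}.
\]
In $L^2$-meromorphic approximation $\epsilon_n^{1/n}\to e^{-c_\vartheta}$ by Theorem~\ref{thm:main}. So the same limit holds for $\epsilon_n^*$, and then for $\epsilon_n$ in all the other problems.

A best approximant, after cancellation, is an irreducible critical point with $\deg q_n\leq n$. We have just seen that $m_n/n\to c_\vartheta$. Lemmas~\ref{lem:tangent} and~\ref{lem:walsh} give \eqref{eq:crit} with $Cn^2$ in place of $C$, and this implies \eqref{eq:hyp}. Let $U$ be a potential produced by Proposition~\ref{prop:rigid} from any subsequence. Then
\[
c_\vartheta U=2V^{c_\vartheta\sigma}+\vartheta g_b-c_\vartheta
\]
and $U_\vartheta$ are both symmetric and have the same constants. Proposition~\ref{prop:compare} applies to this pair in both orders, so equality holds in it and $c_\vartheta\sigma=\omega_\vartheta$. The measures $\nu(q_n)/n$ have mass at most $1=|\omega_\vartheta|$, so their vague convergence is weak$^*$ convergence. This proves \eqref{eq:main}.
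\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Lemmas~\ref{lem:tangent} and~\ref{lem:walsh}(b) give \eqref{eq:crit} in case (a). In case (b) they give it with $Cn^2=e^{o(m_n)}$ in place of $C$. So Proposition~\ref{prop:rigid} applies to every subsequence, with $\theta=0$. Then $\sigma\neq0$, and $U/|\sigma|=U_0$ by \eqref{eq:unique}. Thus $U=U_0/c_0$ and $\sigma=\omega_0/c_0$, whatever the subsequence. It follows that $N_n/m_n\to1/c_0$, and all the assertions follow from Proposition~\ref{prop:rigid}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

For a $C^\infty$ Jordan curve $T$ and $f$ holomorphic on $\overline O$, put
\[
H_T(\xi):=\frac1{2\pi i}\int_T\frac{\overline{f(z)}\,|dz|}{z-\xi},\qquad\xi\in G .
\]
This function is $C^\infty$ up to $T$. If a contour $L\subset G$ surrounds the poles of $r\in\rat_{n,0}$, then Cauchy's formula gives
\begin{equation}
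\label{eq:J}
\|f-r\|_2^2-\|f\|_2^2=\|r\|_2^2-2\re\oint_LrH_T\,d\xi .
\end{equation}
Near a boundary zero of $H_T$ of high order, a very small change of the curve can alter the shape of $H_T$ at will. We use this to create local minima.

An \emph{$n$-trap} at $z_0\in T$ is a closed ball $\mathcal B$, in some affine coordinates, in the space of pairs $(P,q)$ with $P\in\poly_{n-1}$ and $q$ monic of degree $n$, such that
\begin{itemize}
\item all pairs in $\mathcal B$ are coprime, the poles of $r=P/q$ lie in $G\cap\{|z-z_0|<1/n\}$, and $\|r\|_2<1/n$;
\item the value of $\|f-r\|_2$ at the center of $\mathcal B$ is less than its minimum over $\partial\mathcal B$.
\end{itemize}
A trap contains an irreducible local minimum. It remains a trap for all curves through $z_0$ that are sufficiently $C^1$-close to $T$.

\begin{lem}
\label{lem:step}
Let $T$ be a $C^\infty$ Jordan curve, $z_0\in T$, $f(z_0)\neq0$, and $n\geq1$. Suppose that $H_T^{(j)}(z_0)=0$ for $0\leq j<n$. Then there are $C^\infty$ Jordan curves $T'\ni z_0$, arbitrarily $C^n$-close to $T$, that have an $n$-trap at $z_0$ and satisfy $H_{T'}^{(j)}(z_0)=0$ for $0\leq j\leq n$.
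\end{lem}

\begin{proof}
After a rigid motion, $z_0=0$ and near this point $T$ is a graph $x+i\gamma(x)$, with $\gamma(0)=\gamma'(0)=0$ and $G$ lying above it. Let $\mathcal Y$ be the space of real functions $\beta\in C_c^\infty(\R)$ with $\beta(0)=0$. For small $\delta>0$, let $T(\delta,\beta)$ be obtained by replacing $\gamma(x)$ with $\gamma(x)+\delta^{n+1}\beta(x/\delta)$. This curve tends to $T$ in $C^n$ as $\delta\to0$. Put
\[
\Xi:=\{|\zeta-i|\leq1/2\},\qquad \mathbf j\Phi:=\big(\Phi(0),\ldots,\Phi^{(n)}(0)\big)\in\C^{n+1}.
\]

\emph{Step 1: rescaling.} Let $a:=H_T^{(n)}(0)/n!$ and $\kappa:=-i\overline{f(0)}\neq0$. We claim that, as $\delta\to0$,
\begin{equation}
\label{eq:blow}
\Phi_{\delta,\beta}(\zeta):=\delta^{-n}H_{T(\delta,\beta)}(\delta\zeta)\ \to\ \Phi_\beta(\zeta):=a\zeta^n+\frac\kappa{2\pi i}\int_\R\frac{\beta'(x)\,dx}{x-\zeta}
\end{equation}
uniformly on $\Xi$, and that $\mathbf j\Phi_{\delta,\beta}\to\mathbf j\Phi_\beta$, with boundary values taken from above. Both limits are uniform for $\beta$ in a bounded subset of a finite-dimensional subspace of $\mathcal Y$.

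For $\beta=0$ this is Taylor's formula. In general, for $0\leq t\leq1$ put
\[
Z_t(x):=x+i\gamma(\delta x)/\delta+it\delta^n\beta(x),\qquad u_t:=\overline{f(\delta Z_t)}\,|Z_t'| .
\]
The part of $H_{T(\delta,t\beta)}(\delta\zeta)$ that depends on $t$ is $\frac1{2\pi i}\int u_t(Z_t-\zeta)^{-1}dx$, taken over a fixed interval containing the support of $\beta$. Differentiating in $t$ and integrating by parts in $x$, we get, for $\zeta$ above all the curves $Z_t$,
\[
\Phi_{\delta,\beta}(\zeta)-\Phi_{\delta,0}(\zeta)=\frac1{2\pi i}\int_0^1\!\!\int\frac{k_t(x)\,dx}{Z_t(x)-\zeta}\,dt,\qquad
k_t:=\delta^{-n}\partial_tu_t-i\Big(\frac{\beta u_t}{Z_t'}\Big)' .
\]
Here $Z_t(0)=0$, $Z_t\to x$ in $C^\infty$ on compact sets, and
\[
\delta^{-n}\partial_tu_t=-i\delta\beta\,\overline{f'(\delta Z_t)}\,|Z_t'|+\overline{f(\delta Z_t)}\,\beta'\,\frac{\im Z_t'}{|Z_t'|}\to0\quad\text{in }C^\infty .
\]
So $k_t\to\kappa\beta'$ in $C^\infty$, with supports in a fixed interval and uniformly in $t$. Each derivative of a Cauchy integral is, after integration by parts, the Cauchy integral of the differentiated density. By the Sokhotski--Plemelj formula, its boundary value at $0$ converges when the curve and the density converge in $C^\infty$. This proves the claim.

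\emph{Step 2: choice of $\beta$.} Let $F$ be a polynomial in $1/(\zeta+i)$ with $F(\infty)=F(0)=0$. For $\beta=2\re F$ on $\R$, the formula in \eqref{eq:blow} gives $\Phi_\beta=a\zeta^n+\kappa F'$. Cutting $\beta$ off smoothly far from the origin puts it in $\mathcal Y$, and changes $\Phi_\beta|_\Xi$ and $\mathbf j\Phi_\beta$ arbitrarily little. By Runge's theorem applied to primitives, $F'$ can approximate any two given holomorphic functions simultaneously, one near $\Xi$ and one near $0$. The condition $F(0)=0$ is met exactly by subtracting a small multiple of $1/(\zeta+i)$.

In particular, the real-linear map $\beta\mapsto\mathbf j(\Phi_\beta-\Phi_0)$ has dense range in $\C^{n+1}$. So it is onto and has a real-linear right inverse $\Lambda:\C^{n+1}\to\mathcal Y$. Correcting with $\Lambda$, we can find $\beta_0\in\mathcal Y$ such that $\mathbf j\Phi_{\beta_0}=0$ and $\Phi_{\beta_0}$ is as close as we wish to $\Phi_*:=(\zeta+i)^{-n}$ on $\Xi$.

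\emph{Step 3: the trap.} Let $R_*:=(\zeta-i)^{-n}$. Let $\mathcal B_*$ be a small closed ball about $R_*$, consisting of coprime pairs with poles in the interior of $\Xi$. For $R\in\mathcal B_*$ put
\[
\mathcal J_\Phi(R):=\int_\R|R|^2dx-2\re\oint_{\partial\Xi}R\Phi\,d\zeta .
\]
Since $\Phi_*=\overline{R_*}$ on $\R$, we have $\mathcal J_{\Phi_*}(R)=\int_\R\big(|R-R_*|^2-|R_*|^2\big)dx$. So we can fix $\beta_0$ as in Step~2 and $\epsilon>0$ such that
\begin{equation}
\label{eq:trap}
\mathcal J_{\Phi_\beta}(R_*)<\min_{\partial\mathcal B_*}\mathcal J_{\Phi_\beta}\qquad\text{for all }\beta=\beta_0+\Lambda y,\quad |y|\leq\epsilon .
\end{equation}
The continuous maps $y\mapsto\mathbf j\Phi_{\delta,\beta_0+\Lambda y}$ converge to the identity uniformly on $|y|\leq\epsilon$. By Brouwer's theorem, for small $\delta$ they have a zero $y_\delta$. Let $\beta=\beta_0+\Lambda y_\delta$ and $T'=T(\delta,\beta)$. Then $H_{T'}^{(j)}(0)=0$ for $j\leq n$.

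For $R\in\mathcal B_*$ put $r(z):=\delta^nR(z/\delta)$. Since $R=O(1/\zeta)$ at infinity, the norm on $T'$ satisfies $\|r\|_2^2=\delta^{2n+1}\big(\int_\R|R|^2dx+o(1)\big)$. By \eqref{eq:J} and \eqref{eq:blow},
\[
\|f-r\|_2^2-\|f\|_2^2=\delta^{2n+1}\big(\mathcal J_{\Phi_\beta}(R)+o(1)\big)\quad\text{on }T',
\]
uniformly in $R$. The gap in \eqref{eq:trap} is uniform in $y$ by compactness. So for small $\delta$ these functions $r$ form an $n$-trap.
\end{proof}

It remains to start the induction. Let $z_0=1$ and $\Xi_0:=\{|z+1|\leq1/4\}$. Let $T_1$ be a $C^\infty$ Jordan curve that coincides with $\T$ outside $\Xi_0$. As $\re(1/(z-1))<0$ on $\Xi_0$, we can make $T_1\cap\Xi_0$ so long that
\begin{equation}
\label{eq:long}
\int_{T_1\cap\Xi_0}\frac{|dz|}{z-1}\neq\int_{\T\cap\Xi_0}\frac{|dz|}{z-1}.
\end{equation}
By Runge's theorem there are polynomials $F$ in $1/z$, with $F(\infty)=F(1)=0$, that are arbitrarily close to $1$ on $\Xi_0$. With $F$ in place of $f$ we have $H_\T(\xi)=\overline{F(1/\bar\xi)}/(i\xi)$, so $H_\T(1)=0$. By \eqref{eq:long}, $H_{T_1}(1)\neq0$ for a suitable $F$. Since $H_{T_1}$ depends conjugate-linearly on the function, there is $\alpha\in\C$ such that
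\[
f(z):=(z^2-1/4)^{-1/2}+\alpha F(z)
\]
satisfies $H_{T_1}(1)=0$. Clearly $f(1)\neq0$.

Keeping this $f$, apply Lemma~\ref{lem:step} for $n=1,2,\ldots$ to pass from $T_n$ to $T_{n+1}$. Choose the perturbations so small that the parametrizations converge in every $C^k$ to that of a $C^\infty$ Jordan curve $T\ni1$ surrounding $[-1/2,1/2]$, and that each trap already created is a trap for $T$. Then $T$ has an $n$-trap at $1$ for every $n$. \qed

\section{Some Potential Theory}
\label{sec:pt}

\subsection{Subharmonic functions}
\label{ss:sub}

Closed polar sets do not disconnect domains, and they are removable for subharmonic functions that are bounded above. For such functions, a polar part of the boundary may be ignored in the maximum principle \cite[Sec.~3.6]{Ra}.

A sequence $\{u_k\}$ of subharmonic functions on a connected surface, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a subharmonic function $u$. Along this subsequence, $\limsup\max_Fu_k\leq\max_Fu$ for every compact set $F$ (Hartogs' lemma). See \cite[Thm.~4.1.9]{Ho}.

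If $u$ is harmonic in a domain, then $u_k\cic u$ there. Indeed, on a small disk $u_k$ is a harmonic function minus the logarithmic potential $p_k\geq0$ of a measure $\mu_k$ with $|\mu_k|\to0$. The harmonic parts converge to $u$ locally uniformly. If $F\subset\{p_k>\epsilon\}$ is compact and non-polar, integration against its equilibrium measure gives $\epsilon\leq|\mu_k|\log(1/\cp(F))$. So $p_k\cic0$.

Finally, upper semicontinuity and the sub-mean inequality make a subharmonic function approximately continuous at every point, as a map into $[-\infty,\infty)$. So an identity between sums, maxima, and minima of finitely many subharmonic functions holds everywhere as soon as it holds almost everywhere.

\subsection{Dirichlet integrals}

Locally bounded subharmonic functions belong to $W^{1,2}_{loc}$. If $\sigma$ has finite energy, then $V^\sigma$ is quasi-continuous and lies in $W_0^{1,2}(G)$. Moreover, $\di_G(V^\sigma,v)=\int v\,d\sigma$ for every quasi-continuous $v\in W^{1,2}_0(G)$. A quasi-continuous function in $W^{1,2}(\C)$ that vanishes q.e. off an open set $D$ belongs to $W_0^{1,2}(D)$ \cite[Thm.~9.1.3]{AH}. If $u$ is subharmonic in $D$ and $\nabla u\in L^2(D)$, then $\di_D(u,v)\leq0$ for all $0\leq v\in W_0^{1,2}(D)$, by density of the non-negative test functions.

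\subsection{Lower envelopes}

The following lemma is a form of the result of Eremenko and Sodin \cite{ES}, see also \cite{EFS}. We include a proof modeled on \cite{TV}.

\begin{lem}
\label{lem:ES}
Let $s_1,\ldots,s_N\not\equiv-\infty$, $N\geq2$, be subharmonic in a disk, and suppose that $\max(s_i,s_j)=a$ for all $i\neq j$. Then $a+\min_js_j$ is subharmonic.
\end{lem}

\begin{proof}
Put $p_j:=a-s_j\geq0$, $\mu:=\Delta a/2\pi$, and $\lambda_j:=\Delta p_j/2\pi\leq\mu$. Almost everywhere, $p_ip_j=0$ for $i\neq j$ and $a+\min_js_j=2a-\sum_jp_j$. So it suffices to prove that $\sum_j\lambda_j\leq2\mu$. The part of $\lambda_j$ singular to $\mu$ is non-positive, and the density $d_j$ of the remaining part is at most $1$. It is therefore enough to show that, $\mu$-a.e., at most two of the $d_j$ are positive.

Write $\D_r$ for the disk of radius $r$ about a point $x$. By the differentiation theorem for measures, for $\mu$-a.e. $x$,
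\[
|\lambda_j-d_j(x)\mu|(\D_r)=o(\mu(\D_r))\ \text{ for all } j,\qquad \liminf_{r\to0}\mu(\D_r)/r^2>0 .
\]
Suppose that $d_1,d_2,d_3$ are positive at such a point. Dividing $p_j$ by $d_j(x)$, we may assume that these three values equal $1$.

Let $M_j(r)\geq0$ be the mean of $p_j$ over $\partial\D_r$, $j\leq3$. By Jensen's formula, $M_j(r)-M_j(r')=\int_{r'}^r\lambda_j(\D_t)\,dt/t$. So $M_j$ is increasing for small $r$, and
\[
M_j(r)=M_j(0+)+(1+o(1))M(r),\qquad M(r):=\int_0^r\mu(\D_t)\frac{dt}t<\infty .
\]
Since $M(r)\geq r^2/C$, there are $r_k\to0$ with $M(4r_k)\leq64M(r_k)$. Then $\mu(\D_{2r_k})\leq CM(r_k)$.

On $|z|<2$, the functions $p_j(x+r_kz)/M_j(r_k)$ are therefore bounded in $L^1$, and their Laplacians have bounded total variation. Along a subsequence they converge, in $L^1_{loc}$ and a.e., to functions $u_j\geq0$ with $u_iu_j=0$ for $i\neq j$. None of the $u_j$ vanishes a.e., because the rescaled circular means are at least $1$ for radii between $1$ and $2$.

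If $M_j(0+)>0$ for some $j$, then $u_j$ is harmonic, since $M(r_k)\to0$. It is then positive everywhere, which forces the other two functions to vanish. Otherwise $M_j(r_k)\sim M(r_k)$ for all three indices, and so $u_1-u_2$ is harmonic. It is not identically zero, hence it is non-zero almost everywhere, which forces $u_3=0$. In both cases we have a contradiction.
\end{proof}

\end{document}
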